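\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\begin{document}

\title[Sharp regularity for mixed parabolic equations]{Sharp regularity for mixed local and nonlocal parabolic $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\partial_tu-\Delta_pu+\mathcal Lu=0$, where $\mathcal L$ is a nonlocal $p$-Laplace operator with a measurable kernel, for all $1<p<\infty$ and $0<s<1$. Locally bounded solutions have a continuous gradient if the tail is in the Lorentz space $L^{2,1}$ in time, and $L^2$ is not sufficient. For tails in $L^q$ we find the H\"older exponents of the solution ($1<q<2$) and of its gradient ($q>2$). Counterexamples show that they are sharp, up to the limit set by the purely local equation. For the fractional $p$-Laplacian, the gradient is continuous under no tail assumption beyond the one that makes the equation meaningful. Local boundedness is proved at the critical integrability exponent.
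\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the interior regularity of weak solutions to
\begin{equation}\label{eq}
\partial_tu-\Delta_pu+\mathcal Lu=0\quad\text{in }\Omega_T:=\Omega\times(0,T),\qquad 1<p<\infty,
\end{equation}
where $\Omega\subset\R^N$ is open. With $J(z):=|z|^{p-2}z$ for scalars and vectors, the two operators are $\Delta_pu=\dive J(\nabla u)$ and
\[
\mathcal Lu(x,t)=\mathrm{P.V.}\int_{\R^N}J\big(u(x,t)-u(y,t)\big)K(x,y,t)\,dy .
\]
The kernel is measurable and satisfies, for some $0<s<1$ and $\Lambda>0$,
\begin{equation}\label{ker}
0\le K(x,y,t)=K(y,x,t)\le\Lambda|x-y|^{-N-sp}.
\end{equation}
No lower bound is required. We call $K=\Lambda|x-y|^{-N-sp}$ the \emph{model kernel}.

We first review what is known. For kernels comparable to the model one and tails bounded in time, Shang, Fang and Zhang \cite{SFZ} proved local boundedness and, for $p>2$, H\"older continuity with a small unspecified exponent. Shang--Zhang \cite{SZ} extended the H\"older continuity to all $p>1$; see also Garain--Kinnunen \cite{GK}. Nakamura \cite{Nak} recently obtained higher integrability of the gradient for $p>2N/(N+2)$. Tails that are only integrable in time were treated for nonlocal equations by Kassmann--Weidner \cite{KW} and Kumagai--Wang--Zhang \cite{KWZ1,KWZ2}, and for mixed equations by Ma--Xiong--Zhang \cite{MXZ}. These works estimate the solution itself. B\"ogelein--Liao--Stanko \cite{BLS} reach $C^1$ estimates under this tail condition for a class of purely nonlocal equations.

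For mixed elliptic problems, gradient H\"older continuity is due to De Filippis--Mingione \cite{DM}; see also \cite{GL}. Antonini--Baroni \cite{AB} obtain explicit exponents for systems of quadratic growth, which improve when the nonlocal term has the structure of the fractional Laplacian. The linear parabolic case was studied by Das \cite{Das}. The work closest to this paper is that of Adimurthi--Prasad--Tewary \cite{APT}. They obtain $\nabla u\in C^\alpha$, with a small unspecified $\alpha$, for the model kernel and $u\in L^p_{\rm loc}(0,T;L^p_{sp}(\R^N))$. They assume $p>2N/(N+2)$ and, if $p<2$, a further relation between $N$, $p$ and $s$. Here we treat all $p$, all $s$ and all kernels \eqref{ker}, and we identify the optimal tail conditions and exponents.

The tail of $u$ at time $t$ is measured by
\[
\mathcal T_u(t):=\int_{\R^N}\frac{|u(y,t)|^{p-1}}{1+|y|^{N+sp}}\,dy .
\]
In estimates we use, for $1\le q\le\infty$ and with the usual change if $q=\infty$,
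\[
\mathrm{Tail}_q(u;x_0,r,I):=\bigg(\frac1{|I|}\int_I\Big(r^p\int_{\R^N\setminus B_r(x_0)}\frac{|u(y,t)|^{p-1}}{|y-x_0|^{N+sp}}\,dy\Big)^qdt\bigg)^{\frac1{q(p-1)}}.
\]

\begin{definition}
Let $u\in L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(\Omega))\cap C((0,T);L^2_{\rm loc}(\Omega))$ with $\mathcal T_u\in L^1_{\rm loc}(0,T)$. We call $u$ a weak subsolution of \eqref{eq} if
\begin{multline*}
\iint_{\Omega_T}\big(-u\,\partial_t\varphi+J(\nabla u)\cdot\nabla\varphi\big)\,dxdt\\
+\frac12\int_0^T\!\!\iint_{\R^{2N}}J\big(u(x,t)-u(y,t)\big)\big(\varphi(x,t)-\varphi(y,t)\big)K\,dxdydt\le0
\end{multline*}
for all $0\le\varphi\in C_0^\infty(\Omega_T)$. It is a weak solution if $u$ and $-u$ are subsolutions.
\end{definition}

\begin{theorem}[Local boundedness]\label{thmB}
Let $u$ be a weak subsolution of \eqref{eq}. If $p<2N/(N+2)$, assume that $u_+\in L^{N(2-p)/p}_{\rm loc}(\Omega_T)$. Then $u_+\in L^\infty_{\rm loc}(\Omega_T)$.
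\end{theorem}

For $p\le 2N/(N+2)$, the result of \cite{SFZ} requires a strictly larger exponent and an approximation of $u$ by bounded subsolutions. The exponent above cannot be lowered (Remark \ref{remB}).

The main theorem involves three numbers. With $q'=q/(q-1)$, two of them are
\[
\gamma:=p(1-s),\qquad \kappa:=\frac{p}{q'+p-2}.
\]
The third is the optimal exponent of the local equation. Write $Q_r=B_r\times(-r^2,0]$. Let $\alpha_*=\alpha_*(N,p)$ be the supremum of those $a\in(0,1)$ for which there is a constant $C_0\ge1$ such that
\begin{equation}\label{astar}
\sup_{-1/16<t\le0}\|\nabla v(\cdot,t)\|_{C^{a}(B_{1/4})}\le C_0
\end{equation}
for every local weak solution of $\partial_tv=\Delta_pv$ in $Q_{1/2}$ with $|v|\le1$. It is known that $\alpha_*>0$ for every $p>1$; see \cite{DF} and, for the full range, \cite[Theorem 1.1]{BDGLS}. The solution $Nt+|x|^{p'}/p'$ shows that $\alpha_*\le1/(p-1)$.

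Let $0<R\le1$, $M>0$ and $I=(t_0-2M^{2-p}R^p,t_0]$. We work under the normalization
\begin{equation}\label{norm}
B_{2R}(x_0)\times I\Subset\Omega_T,\qquad
\sup_{B_{2R}(x_0)\times I}|u|+\mathrm{Tail}_q(u;x_0,2R,I)\le M,
\end{equation}
and we set $\hat u(x,t):=M^{-1}u(x_0+Rx,t_0+M^{2-p}R^pt)$. If $u$ is locally bounded and $\mathcal T_u\in L^q_{\rm loc}$ with $1\le q\le\infty$, then the tail term tends to zero with $R$, for fixed $M$. Hence \eqref{norm} holds for large $M$ and small $R$, locally uniformly in $(x_0,t_0)$.

\begin{theorem}[H\"older estimates]\label{thmH}
Let $u$ be a weak solution of \eqref{eq} satisfying \eqref{norm}. The following hold for $(x,t),(y,\tau)\in Q_1$, with $C$ depending only on $N,p,s,\Lambda,q,\alpha$.
\begin{enumerate}
\item[(i)] If $1<q<2$, then $|\hat u(x,t)-\hat u(y,\tau)|\le C\big(|x-y|^\kappa+|t-\tau|^{1/q'}\big)$.
\item[(ii)] Let $2<q\le\infty$, $0<\alpha<\alpha_*$ and
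\begin{equation}\label{range}
\alpha\le\min\{\gamma,\ 1-2/q,\ \kappa-1\}.
\end{equation}
Put $\beta=2+\alpha(2-p)_+$. Then $|\nabla\hat u|\le C$ in $Q_1$, and
\begin{align*}
|\nabla\hat u(x,t)-\nabla\hat u(y,\tau)|&\le C\big(|x-y|+|t-\tau|^{1/\beta}\big)^\alpha,\\
|\hat u(x,t)-\hat u(x,\tau)|&\le C|t-\tau|^{(1+\alpha)/\beta}.
\end{align*}
\item[(iii)] Let $K$ be the model kernel, $1<q\le\infty$, $0<\alpha<\alpha_*$ and $\alpha\le2\kappa/p$. Then $\|\nabla\hat u(\cdot,t)\|_{C^\alpha(B_1)}\le C$, and $\nabla\hat u$ is also H\"older continuous in time.
\end{enumerate}
\end{theorem}

The setting of \cite{SFZ,SZ} is $q=\infty$. There, (ii) raises the H\"older exponent of $u$ in space to $1$, and gives $\nabla u\in C^\alpha$ in space for all $\alpha<\alpha_*$ with $\alpha\le p(1-s)$. The hypothesis of \cite{APT} implies $\mathcal T_u\in L^{p'}_{\rm loc}$. For $q=p'$ we have $2\kappa/p=1/(p-1)$, so (iii) gives every $\alpha<\alpha_*$, for all $p$ and $s$.

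\begin{theorem}[Continuity of the gradient]\label{thmC}
Every locally bounded weak solution $u$ of \eqref{eq} is continuous in $\Omega_T$. Its gradient $\nabla u$ is continuous in $\Omega_T$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\mathcal T_u$ belongs to the Lorentz space $L^{2,1}_{\rm loc}(0,T)$;
\item[(ii)] $K$ is the model kernel.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness]\label{thmS}
Let $N\ge1$, $1<p<\infty$ and $0<s<1$. In each case below there are a symmetric kernel, bounded above and below by positive multiples of $|x-y|^{-N-sp}$, a weak solution $u$ of \eqref{eq} that is bounded in $\Omega_T$, and a time $t_0$, with the stated properties.
\begin{enumerate}
\item[(i)] For $1<q<2$ and $\kappa<a\le1$: $\mathcal T_u\in L^q$ and $u(\cdot,t_0)\notin C^{0,a}_{\rm loc}$.
\item[(ii)] For $2<q\le\infty$ and $\min\{\gamma,1-2/q,\kappa-1\}<a\le1$: $\mathcal T_u\in L^q$ and $\nabla u(\cdot,t_0)\notin C^{0,a}_{\rm loc}$.
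\item[(iii)] $\mathcal T_u\in L^{2,r}$ for all $r>1$, and $u(\cdot,t_0)$ fails to be differentiable at some point.
\item[(iv)] For $p\ge2$: $\mathcal T_u\in L^\infty$ and $\nabla u(\cdot,t_0)\notin C^{0,1/(p-1)}_{\rm loc}$.
\end{enumerate}
\end{theorem}

Since $K=0$ is allowed, the estimate in Theorem \ref{thmH}(ii) also fails for $\alpha_*<\alpha<1$. Clearly $\alpha_*=1$ if $p=2$. For $p>2$, Lee--Lian--Yun--Zhang \cite{LLYZ} proved that $\partial_tv$ is locally bounded for the local equation. Consequently $\alpha_*=1/(p-1)$ whenever the elliptic $C^{p'}$ estimate holds. That estimate is elementary for $N=1$ and is proved in \cite{ATU} for $N=2$; for higher dimensions see the preprints \cite{LL,MWZ,Gap}. In such cases Theorems \ref{thmB}, \ref{thmH} and \ref{thmS} give a complete answer.

\begin{corollary}
Let $p\ge2$ and $\alpha_*=1/(p-1)$, for instance $p=2$ or $N\le2$. Let $0<\alpha\le1$. All weak solutions of all equations \eqref{eq}--\eqref{ker} with $\mathcal T_u\in L^\infty_{\rm loc}$ are locally $C^{1,\alpha}$ in space if and only if $\alpha\le p(1-s)$ and $\alpha<1/(p-1)$.
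\end{corollary}

We do not determine $\alpha_*$, nor decide the endpoint $\alpha=\alpha_*$, in general. We also do not claim that the bound $2\kappa/p$ in Theorem \ref{thmH}(iii) is optimal.

The proofs borrow several ideas. The nonlocal term is treated as a perturbation, as in \cite{DM,APT}, and tails are absorbed by time-dependent levels, as in \cite{KW}. The alternative between a degenerate and a nondegenerate regime goes back to \cite{DF}. We combine it with improvement of flatness, in the spirit of \cite{Sav,IJS,Att}. For the local equation with a source term, the exponent $\kappa$ appears in \cite{TU}, gradient exponents in \cite{ASRT}, and Lorentz space criteria in \cite{KM}. The main tool here is an energy estimate for the deviation of $u$ from a moving plane, uniform in the size of the deviation. It makes a preliminary Lipschitz bound unnecessary.

Section \ref{sec2} collects notation and elementary inequalities, and Section \ref{sec3} the energy estimates. Theorem \ref{thmB} is proved in Section \ref{sec4}. Section \ref{sec5} gives two oscillation lemmas, which are iterated in Section \ref{sec6} to prove Theorems \ref{thmH} and \ref{thmC}. The counterexamples are in Section \ref{sec7}.

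\section{Preliminaries}\label{sec2}

\subsection{Notation}
We write
\[
I_r^\lambda:=(-\lambda^{2-p}r^2,0],\qquad Q_r^\lambda:=B_r\times I_r^\lambda,\qquad Q_r(z):=z+Q_r,
\]
and $d:=\max\{2,p\}$, $p_0:=\min\{2,p\}$. Suprema and oscillations are essential ones. A \emph{cut-off with constant $L\ge1$} for a cylinder is a smooth function $0\le\zeta\le1$ that vanishes near the parabolic boundary and satisfies $|\nabla\zeta|+|\partial_t\zeta|\le L$. It is extended by zero in $x$. Test functions that involve the solution are justified by the usual mollification in time. The variable $t$ is often suppressed.

\subsection{Inequalities}
We use the standard bounds
\begin{equation}\label{alg}
\begin{gathered}
|J(\xi+z)-J(\xi)|\simeq(|\xi|+|z|)^{p-2}|z|,\\
(J(\xi+z)-J(\xi))\cdot z\simeq(|\xi|+|z|)^{p-2}|z|^2 .
\end{gathered}
\end{equation}
For $a,r\ge1$ and $V$ compactly supported in space, \cite[Chapter I, Proposition 3.1]{DB} gives
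\begin{equation}\label{sob}
\iint|V|^{a(1+r/N)}dxdt\le C\iint|\nabla V|^adxdt\,\Big(\sup_t\int|V|^rdx\Big)^{a/N}.
\end{equation}

\begin{lemma}[{\cite[Chapter I, Lemma 4.1]{DB}}]\label{fast}
Let $Y_j\ge0$ satisfy $Y_{j+1}\le Cb^jY_j^{1+\epsilon}$ with $C,b>1$ and $\epsilon>0$. If $Y_0\le C^{-1/\epsilon}b^{-1/\epsilon^2}$, then $Y_j\to0$.
\end{lemma}

The next lemma controls the pairs of points at which a nonlocal integrand has the wrong sign.

\begin{lemma}\label{pair}
Let $a\ge1$. Let $\phi:[0,\infty)\to[0,\infty)$ satisfy $\phi(0)=0$, with $\phi(v)/v$ nondecreasing. Suppose that $v_1\ge v_2\ge0$, $\zeta_1,\zeta_2\ge0$ and $\phi(v_1)\zeta_1^a<\phi(v_2)\zeta_2^a$. Then $v_2>0$, $\zeta_2>\zeta_1$, and
\[
v_1-v_2\le av_1\frac{\zeta_2-\zeta_1}{\zeta_2},\qquad
\phi(v_2)\zeta_2^a-\phi(v_1)\zeta_1^a\le a\phi(v_2)\zeta_2^{a-1}(\zeta_2-\zeta_1).
\]
\end{lemma}

\begin{proof}
The first two claims hold because $\phi$ is nondecreasing and $\phi(0)=0$. The monotonicity of $\phi(v)/v$ gives $v_1\zeta_1^a<v_2\zeta_2^a$, so $v_1-v_2\le v_1(\zeta_2^a-\zeta_1^a)/\zeta_2^a$. Both inequalities now follow from $\phi(v_1)\ge\phi(v_2)$ and $\zeta_2^a-\zeta_1^a\le a\zeta_2^{a-1}(\zeta_2-\zeta_1)$.
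\end{proof}

\section{Energy estimates}\label{sec3}

\begin{lemma}[Caccioppoli inequality for subsolutions]\label{cac1}
Let $u$ be a weak subsolution, $R\le1$ and $B_{2R}\times(t_1,t_2]\Subset\Omega_T$. For $k\ge0$ set $v=(u-\Phi(t)-k)_+$, where
\[
\Phi(t):=\Lambda\int_{t_1}^t\sup_{x\in B_R}\int_{\R^N\setminus B_{2R}}\frac{u_+(y,\tau)^{p-1}}{|x-y|^{N+sp}}\,dyd\tau .
\]
Let $m\ge2$, $n=m+p-2$ and $\ell=n+pm/N$. Let $\zeta$ be a cut-off with constant $L$ for $B_\rho\times I\subset B_R\times(t_1,t_2]$, and let $\rho<\rho'\le2R$. Then
\begin{multline}\label{c1}
\sup_I\int v^m\zeta^pdx+\Big(\iint_{\{\zeta=1\}}v^\ell dxdt\Big)^{\frac N{N+p}}
\le CL^p\iint_{B_{\rho'}\times I}(v^m+v^n)\,dxdt\\
+\frac C{(\rho'-\rho)^{N+sp}}\Big(\sup_I\int_{B_{2R}\setminus B_{\rho'}}v^{p-1}dx\Big)\iint_{B_\rho\times I}v^{m-1}dxdt,
\end{multline}
where $C=C(N,p,s,\Lambda,m)$.
\end{lemma}

\begin{proof}
For $H>0$ put $\phi(v)=v\min\{v,H\}^{m-2}$. Test with $\varphi=\phi(v)\zeta^p$ up to an arbitrary time in $I$, writing $\partial_tu=\partial_t(u-\Phi)+\Phi'$.

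Where $\varphi(x)>0$ we have $u(x)>0$, and so $J(u(x)-u(y))\ge-u_+(y)^{p-1}$. Thus the pairs with one point outside $B_{2R}$ contribute at least $-\iint\Phi'\varphi$. This is cancelled by the term $\Phi'\varphi$ from the time derivative.

Since $\phi'\ge\phi/v$, Young's inequality gives
\[
J(\nabla u)\cdot\nabla\varphi\ge\tfrac12\min\{v,H\}^{m-2}|\nabla v|^p\zeta^p-CL^pv^n .
\]
For $x,y\in B_{2R}$ we may assume $u(x)\ge u(y)$, by symmetry. Lemma \ref{pair} with $a=p$ gives
\[
J(u(x)-u(y))(\varphi(x)-\varphi(y))\ge-p^pv(x)^{p-1}v(y)^{m-1}|\zeta(x)-\zeta(y)|^p\mathbf 1_{B_\rho}(y).
\]
For $x\in B_{\rho'}$ we use $v(x)^{p-1}v(y)^{m-1}\le v(x)^n+v(y)^n$ and $|\zeta(x)-\zeta(y)|\le L|x-y|$. For $x\notin B_{\rho'}$ we use $|x-y|\ge\rho'-\rho$.

Letting $H\to\infty$, we find that $\sup_I\int v^m\zeta^p+\iint v^{m-2}|\nabla v|^p\zeta^p$ is bounded by the right-hand side of \eqref{c1}. It remains to apply \eqref{sob} to $V=v^{n/p}\zeta^p$ with $a=p$ and $r=pm/n\ge1$.
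\end{proof}

We next describe the equation satisfied by $w$ when $u=\xi(t)\cdot x+\delta w$ at a small scale. A pair $(\xi,\delta)$ is \emph{admissible} if either $(\xi,\delta)=(0,1)$, or $0<\delta\le1$ and $\xi:(-1,0]\to\R^N$ is measurable with $\frac12\le|\xi|\le2$. For $z\in\R^N$, $b\in\R$ and $\nu\in\mathbb S^{N-1}$ put
\[
A(z)=\frac{J(\xi+\delta z)-J(\xi)}\delta,\qquad
\mathfrak a(b,\nu)=\frac{J(\xi\cdot\nu+\delta b)-J(\xi\cdot\nu)}\delta .
\]
By \eqref{alg}, with constants depending only on $N$ and $p$,
\begin{gather}
A(z)\cdot z\ge c|A(z)||z|,\quad |A(z)|\le C(1+|z|)^{d-1},\quad |z|^{p_0}\le1+C|A(z)||z|,\label{A}\\
|\mathfrak a(b,\nu)|\le\omega(\nu,t)(1+|b|)^{d-1},\qquad\int_{\mathbb S^{N-1}}\omega(\nu,t)\,d\nu\le C.\label{a}
\end{gather}
Here $\omega=C|\xi\cdot\nu|^{p-2}$ if $p<2$ and $\xi\ne0$, and $\omega=C$ otherwise. Moreover $\mathfrak a(b,\nu)$ has the sign of $b$, and $\mathfrak a(-b,-\nu)=-\mathfrak a(b,\nu)$. We abbreviate
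\[
Dw=\frac{w(x)-w(y)}{|x-y|},\qquad \mathfrak a(Dw)=\mathfrak a\Big(Dw,\frac{x-y}{|x-y|}\Big).
\]

\begin{definition}
Let $0<\eps\le1$ and let $(\xi,\delta)$ be admissible. A function $w\in L^p(-1,0;W^{1,p}(B_1))\cap C([-1,0];L^2(B_1))$ is an $\eps$-solution of type $(\xi,\delta)$ if $|w|\le1$ and, weakly in $B_{3/4}\times(-1,0)$,
\begin{equation}\label{epssol}
\partial_tw-\dive A(\nabla w)+\mathcal Nw=\psi+\dive F .
\end{equation}
Here $\|\psi\|_{L^1_tL^\infty_x}\le\eps$, $\|F\|_{L^\infty}\le\eps$, and
\[
\langle\mathcal Nw,\varphi\rangle=\frac12\iint\mathfrak a(Dw)D\varphi\,d\mathfrak m,\qquad
d\mathfrak m=|x-y|^p\tilde K(x,y,t)\mathbf 1_{\{|x-y|<1/8\}}\,dxdy,
\]
for a symmetric kernel with $0\le\tilde K\le\eps|x-y|^{-N-sp}$.
\end{definition}

In this case $-w$ is an $\eps$-solution of type $(-\xi,\delta)$. Note also that $d\mathfrak m\le\eps|x-y|^{\gamma-N}dxdy$.

\begin{lemma}[Caccioppoli inequality for $\eps$-solutions]\label{cac2}
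Let $w$ be an $\eps$-solution, $\Psi(t)=\int_{-1}^t\|\psi(\cdot,\tau)\|_\infty d\tau$, $k\ge-2$ and $v=(w-\Psi-k)_+$. Let $\zeta$ be a cut-off with constant $L$ for a cylinder in $B_{3/4}\times(-1,0]$. Then
\begin{multline*}
\sup_t\int v^2\zeta^ddx+\iint|A(\nabla v)||\nabla v|\zeta^ddxdt\\
+\int\!\!\iint_{\{\zeta(x)=\zeta(y)=1\}}\mathfrak a(Dw)Dv\,d\mathfrak m\,dt\le CL^d\,|\{v\zeta>0\}|,
\end{multline*}
where $C$ depends only on $N,p,s$.
\end{lemma}

\begin{proof}
Note that $0\le v\le3$, and test with $\varphi=v\zeta^d$. The source is harmless because $(\psi-\Psi')\varphi\le0$. The term containing $\partial_t\zeta$ is at most $CL|\{v\zeta>0\}|$.

On $\{v\zeta>0\}$, \eqref{A} gives
\[
A(\nabla w)\cdot\nabla\varphi\ge|A(\nabla v)|\zeta^{d-1}\big(c|\nabla v|\zeta-3dL\big)\ge\tfrac c2|A(\nabla v)||\nabla v|\zeta^d-CL^d .
\]
The last step is clear if $c|\nabla v|\zeta\ge6dL$, and otherwise $|A(\nabla v)|\zeta^{d-1}\le CL^{d-1}$. On the same set $|F\cdot\nabla\varphi|\le|\nabla v|\zeta^d+3dL$. This is absorbed by Young's inequality and the last bound in \eqref{A}.

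The integrand $\mathfrak a(Dw)D\varphi$ is symmetric in $x,y$, so let $w(x)\ge w(y)$. If the integrand is negative, Lemma \ref{pair} with $\phi(v)=v$ and $a=d$ gives
\[
v(y)\zeta(y)>0,\qquad0\le Dw\le3dL/\zeta(y),\qquad|D\varphi|\le3dL\zeta(y)^{d-1}.
\]
By \eqref{a}, its negative part is therefore at most $C\omega L^d\mathbf 1_{\{v\zeta>0\}}(y)$. Integration in $x$ in polar coordinates about $y$ completes the proof, since $\gamma>0$.
\end{proof}

\begin{corollary}\label{dg}
For $\rho,\eta\in(0,1)$ there is $\varsigma=\varsigma(N,p,s,\rho,\eta)>0$ with the following property. If $w$ is an $\eps$-solution, $Q_\rho(z)\subset Q_{1/2}$, $k\ge-1$ and $|\{w>k\}\cap Q_\rho(z)|\le\varsigma$, then $w\le k+\eta+\eps$ in $Q_{\rho/2}(z)$.
\end{corollary}

\begin{proof}
Let $k_i=k+\eta(1-2^{-i})$, $\rho_i=(1+2^{-i})\rho/2$ and $Y_i=|\{w-\Psi>k_i\}\cap Q_{\rho_i}(z)|$. Take a cut-off $\zeta_i$ for $Q_{\rho_i}(z)$ that equals $1$ on $Q_{\rho_{i+1}}(z)$, with constant $C2^i\rho^{-2}$. By Lemma \ref{cac2} and \eqref{A}, the function $V=(w-\Psi-k_i)_+\zeta_i^d$ satisfies
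\[
\sup_t\int V^2dx+\iint|\nabla V|\,dxdt\le C(\rho)2^{di}Y_i .
\]
Now \eqref{sob} with $a=1$ and $r=2$ gives $Y_{i+1}\le C(\rho,\eta)b^iY_i^{1+1/N}$ with $b=b(N,p)$. Lemma \ref{fast} applies, and $\Psi\le\eps$.
\end{proof}

\section{Local boundedness}\label{sec4}

At the critical exponent the recursion gains no negative power of the level. As in other limiting problems \cite{FS}, smallness comes from the absolute continuity of the integral.

\begin{proof}[\textbf{Proof of Theorem \ref{thmB}}]
The function $\Phi$ in Lemma \ref{cac1} is bounded, and the last term of \eqref{c1} vanishes when $\rho'=2R$. Hence
\begin{equation}\label{gain}
u_+\in L^{\max\{m,n\}}_{\rm loc}\quad\Longrightarrow\quad u_+\in L^\ell_{\rm loc}(\Omega_T)\cap L^\infty_{\rm loc}(0,T;L^m_{\rm loc}(\Omega)).
\end{equation}
If $p\le2$, we take $m=\max\{2,N(2-p)/p\}$. If $p>2$, we start from $m=2$ and repeatedly replace $m$ by $m(1+p/N)$ until $m\ge p-1$. This is allowed because the new $n$ is the old $\ell$. In both cases we obtain $m\ge\max\{2,p-1\}$ such that $\ell\ge\max\{m,n\}$ and the conclusion of \eqref{gain} holds.

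Fix $B_{2R}\times(t_2-R,t_2]\Subset\Omega_T$ with $R\le1$, and let $k\ge0$. Put
\[
r_j=(1+2^{-j})\frac R2,\quad v_j=(u-\Phi-k-1+2^{-j})_+,\quad Y_j=\int_{t_2-r_j}^{t_2}\int_{B_{r_j}}v_j^\ell\,dxdt .
\]
Apply \eqref{c1} to $v_{j+1}$ with $\rho'=r_j$, $\rho=(r_j+r_{j+1})/2$, $I=(t_2-r_j,t_2]$ and a cut-off equal to $1$ on the next cylinder. The supremum on the right is bounded independently of $j$ and $k$, because $m\ge p-1$. Also $v_{j+1}^a\le2^{(j+1)\ell}v_j^\ell$ for $0<a\le\ell$. Therefore $Y_{j+1}\le Cb^jY_j^{1+p/N}$, with $C$ and $b$ independent of $k$.

Since $Y_0\to0$ as $k\to\infty$, Lemma \ref{fast} applies for large $k$. It gives $u\le\Phi+k+1$ in $B_{R/2}\times(t_2-R/2,t_2]$.
\end{proof}

\begin{remark}\label{remB}\rm
Let $p<2N/(N+2)$ and $a=p/(2-p)$. The classical function
\[
u=\big((2-p)a^{p-1}(N-a)(T-t)\big)^{1/(2-p)}|x|^{-a}
\]
is an unbounded weak solution of \eqref{eq} with $K=0$. It belongs to $L^m_{\rm loc}$ for every $m<N(2-p)/p$.
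\end{remark}

\section{Reduction of oscillation}\label{sec5}

\begin{lemma}[Compactness]\label{comp}
Let $w_n$ be $\eps_n$-solutions of type $(\xi_n,\delta_n)$ with $\eps_n\to0$. Assume that either
\begin{enumerate}
\item[(a)] $(\xi_n,\delta_n)=(0,1)$ for all $n$, or
\item[(b)] $\delta_n\to0$ and $\xi_n$ converges uniformly to a constant unit vector $\bar\xi$.
\end{enumerate}
Then a subsequence converges in $L^\infty(Q_{1/4})$ to a function $v$ with $|v|\le1$. In $Q_{1/2}$, this function solves $\partial_tv=\Delta_pv$ in case {\rm(a)}, and $\partial_tv=\dive(\bar A\nabla v)$ with $\bar A=\mathrm{Id}+(p-2)\bar\xi\otimes\bar\xi$ in case {\rm(b)}.
\end{lemma}

\begin{proof}
\textbf{Step 1: convergence in $L^1$.} Let $Z=B_{5/8}\times B_{5/8}\times(-\frac14,0)$. Lemma \ref{cac2} with $k=-2$ gives
\begin{equation}\label{en}
\iint_{Q_{1/2}}|A_n(\nabla w_n)||\nabla w_n|\,dxdt+\int_Z\mathfrak a_n(Dw_n)Dw_n\,d\mathfrak m_ndt\le C .
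\end{equation}
By \eqref{A}, $\nabla w_n$ is bounded in $L^{p_0}(Q_{1/2})$ and $A_n(\nabla w_n)$ in $L^1(Q_{1/2})$. Splitting according to whether $|Dw_n|>H:=\eps_n^{-1/d}$, we get from \eqref{en} and \eqref{a}
\begin{equation}\label{nl0}
\int_Z|\mathfrak a_n(Dw_n)|\,d\mathfrak m_ndt\le C/H+C\eps_nH^{d-1}\to0 .
\end{equation}
Test functions supported in $B_{1/2}$ involve only pairs in $B_{5/8}\times B_{5/8}$. Hence $\partial_tw_n$ is bounded in $L^1(-\frac14,0;W^{-l,2}(B_{1/2}))$ for $l>1+N/2$. By the Aubin--Lions--Simon lemma \cite[Corollary 4]{Sim}, a subsequence converges to some $v$ in $L^1(Q_{1/2})$. Since $|w_n|\le1$, it converges in every $L^r$ with $r<\infty$.

\textbf{Step 2: the limit equation.} In case (a), $\nabla w_n$ is bounded in $L^p(Q_{1/2})$. For $\varphi$ with spatial support in $B_{1/2}$, H\"older's inequality and \eqref{en} give
\[
\int_{-1/4}^0|\langle\mathcal N_nw_n,\varphi\rangle|\,dt\le C\Big(\int_Z|D\varphi|^pd\mathfrak m_ndt\Big)^{1/p}\le C\eps_n^{1/p}\|\nabla\varphi\|_{L^p}.
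\]
Test the difference of the equations for $w_n$ and $w_l$ with $(w_n-w_l)\zeta$, where $\zeta$ is a cut-off for $Q_{1/2}$. As $n,l\to\infty$ we obtain
\[
\sup_t\int(w_n-w_l)^2\zeta\,dx+\iint\big(J(\nabla w_n)-J(\nabla w_l)\big)\cdot\nabla(w_n-w_l)\,\zeta\,dxdt\to0 .
\]
By \eqref{alg}, $w_n$ converges locally in $C_tL^2_x\cap L^p_tW^{1,p}_x$. Thus $v$ is a local weak solution of $\partial_tv=\Delta_pv$.

In case (b), $A_n(z)\to\bar Az$ uniformly in $t$ and in $|z|\le H$, for each $H$. By \eqref{en}, the integral of $|A_n(\nabla w_n)|+|\nabla w_n|$ over $\{|\nabla w_n|>H\}$ is at most $C(H^{-1}+H^{1-p_0})$. Hence $A_n(\nabla w_n)-\bar A\nabla w_n\to0$ in $L^1(Q_{1/2})$. Together with \eqref{nl0}, this gives the linear equation.

\textbf{Step 3: uniform convergence.} In both cases $v$ is continuous in $Q_{1/2}$. Given $\eta\in(0,1)$, cover $Q_{1/4}$ by finitely many cylinders $Q_{\rho/2}(z)$ with $Q_\rho(z)\subset Q_{1/2}$ and $\osc_{Q_\rho(z)}v\le\eta$. By Step 1, $|\{|w_n-v(z)|>2\eta\}\cap Q_\rho(z)|\to0$. Corollary \ref{dg}, applied to $\pm w_n$, gives $|w_n-v|\le4\eta+\eps_n$ in $Q_{1/4}$ for large $n$.
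\end{proof}

\begin{lemma}[Improvement of flatness]\label{flat}
Let $0<\bar\alpha<1$. There are $\sigma,\eps_1\in(0,\frac14)$ and $C_1\ge1$, depending only on $N,p,s,\bar\alpha$, with the following property. Let $w$ be an $\eps_1$-solution of type $(\xi,\delta)$, where $\delta\le\eps_1$ and $\sup_t|\xi(t)-\bar\xi|\le\eps_1$ for a unit vector $\bar\xi$. Then there is $b\in\R^N$ with $|b|\le C_1$ and
\[
\osc_{Q_\sigma}(w-b\cdot x)\le\sigma^{1+\bar\alpha}.
\]
\end{lemma}

\begin{proof}
The limits $v$ in Lemma \ref{comp}(b) solve uniformly parabolic equations with constant coefficients. So $b=\nabla v(0,0)$ satisfies $|b|\le C_1$ and $\osc_{Q_\sigma}(v-b\cdot x)\le C_1\sigma^2$ for $\sigma<\frac14$. Fix $\sigma$ with $C_1\sigma^2\le\frac12\sigma^{1+\bar\alpha}$. A sequence of counterexamples with $\eps_1\to0$ would contradict Lemma \ref{comp}.
\end{proof}

\begin{lemma}[The alternative]\label{alt}
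Let $\alpha\in(-1,\alpha_*)\setminus\{0\}$ and $\delta_*\in(0,1)$. There are $\theta,\eps_2\in(0,\frac14)$ and $C_0\ge1$, depending only on $N,p,s,\alpha,\delta_*$, with the following property. Let $\mu\in[\theta^\alpha,1]$ if $\alpha>0$, and $\mu=\theta^\alpha$ if $\alpha<0$. Then $Q_\theta^\mu\subset Q_{1/4}$, and every $\eps_2$-solution $w$ of type $(0,1)$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\osc_{Q_\theta^\mu}w\le\mu\theta$;
\item[(ii)] $\alpha>0$, and there is $\xi\in\R^N$ with $\mu/4\le|\xi|\le C_0$, $Q_\theta^{|\xi|}\subset Q_{1/4}$ and
\[
\osc_{Q_\theta^{|\xi|}}(w-\xi\cdot x)\le\delta_*|\xi|\theta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a\in(\alpha_+,\alpha_*)$, and let $v$ and $C_0$ be as in \eqref{astar}. Put $\xi=\nabla v(0,0)$. Let $\lambda=\mu$ if $|\xi|\le\mu/4$, and $\lambda=|\xi|$ otherwise. If $\alpha<0$ and $\theta$ is small, only the first case occurs. Always $\lambda\ge|\xi|$ and $\lambda\ge\theta^\alpha/4$.

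Both $\lambda^{2-p}\theta^2$ and $\mu^{2-p}\theta^2$ are at most $C(\theta^2+\theta^{2+\alpha(2-p)})$. We have $2+\alpha(2-p)>0$ because $-1<\alpha<1/(p-1)$. Hence $Q^\lambda_\theta$ and $Q^\mu_\theta$ lie in $Q_{1/4}$ for small $\theta$.

The function $V(x,t)=v(\theta x,\lambda^{2-p}\theta^2t)/(\lambda\theta)$ solves $\partial_tV=\Delta_pV$ in $Q_1$, and
\[
|\nabla V(0,0)|\le1,\qquad\osc_{B_1}\nabla V(\cdot,t)\le\epsilon:=8C_0\theta^{a-\alpha}\quad\text{for all }t .
\]
Fix an even function $0\le\chi\in C_0^\infty(B_1)$ with integral $1$. Set $c(t)=\int V\chi\,dx$ and $b(t)=\int\chi\nabla V\,dx$. Then $|\nabla V-b(t)|\le\epsilon$ and $|V-c(t)-b(t)\cdot x|\le2\epsilon$. Test the equation $\partial_tV=\dive(J(\nabla V)-J(b(t)))$ with $\chi$ and with $\partial_i\chi$. For $\epsilon\le1$ this gives
\[
|c'(t)|+|b'(t)|\le C\epsilon^{p_0-1}\quad\text{as long as }|b(t)|\le3 .
\]
Since $|b(0)|\le2$, this bound holds on all of $(-1,0]$ when $\theta$ is small. Hence $\osc_{Q_1}(V-\nabla V(0,0)\cdot x)\le C\epsilon^{p_0-1}$. We can therefore fix $\theta$, independently of $v$ and $\mu$, so that
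\[
\osc_{Q_\theta^\lambda}(v-\xi\cdot x)\le\delta_*\lambda\theta/4 .
\]

By Lemma \ref{comp}(a), if $\eps_2$ is small, then for each $w$ there is such a $v$ with $|w-v|\le\delta_*\theta^{1+\alpha}/32$ in $Q_{1/4}$. Then $\osc_{Q_\theta^\lambda}(w-\xi\cdot x)\le\delta_*\lambda\theta/2$. This is (ii) if $|\xi|>\mu/4$, and it implies (i) otherwise.
\end{proof}

\section{H\"older continuity and gradient regularity}\label{sec6}

\subsection{Localization}
Assume \eqref{norm} for some $q\in[1,\infty]$. Then $\hat u$ solves \eqref{eq} in $B_2\times(-2,0]$ with a kernel bounded by $\Lambda R^\gamma|x-y|^{-N-sp}$, and equal to it in the model case. The function
\[
g_0(t):=1+R^\gamma\int_{|y|\ge2}|\hat u(y,t)|^{p-1}|y|^{-N-sp}dy
\]
satisfies $\|g_0\|_{L^q(-2,0)}\le C$. Fix a point of $Q_1$, called the \emph{centre}, and translate it to the origin. We write $u,K,g$ for the translates of $\hat u$, its kernel and $g_0$. Thus $|u|\le1$ in $Q_1$. No constant below depends on the centre.

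For $r\le\frac12$, let $\mathcal L_r$ be the operator with kernel $K\mathbf 1_{\{|x-y|<r/8\}}$. In $B_{3r/4}\times(-1,0)$ we have
\begin{equation}\label{split}
\partial_tu-\Delta_pu+\mathcal L_ru=h_r+f,
\end{equation}
where
\[
h_r=\int_{B_1\setminus B_{r/8}(x)}J(u(y)-u(x))K\,dy,\qquad f=\int_{\R^N\setminus B_1}J(u(y)-u(x))K\,dy .
\]
Note that $|f|\le Cg(t)$ in $B_{1/2}$. We treat two cases in parallel. In each we define functions $c(t)$ and $G(t)$, vanishing at $t=0$, and two error terms.

\textbf{Case A: general kernel.} Put $c=0$, $G=0$ and
\[
E(r,\lambda)=\frac1{\lambda r}\int_{I_r^\lambda}g\,dt,\qquad\hat E(r,\lambda)=E(r,\lambda)+r^\gamma .
\]

\textbf{Case B: model kernel.} This case is used only after the continuity of $u$ has been deduced from Case A. Put
\begin{gather*}
f_0(x,t)=\int_{\R^N\setminus B_1}J\big(u(y,t)-u(0,t)\big)K(x,y)\,dy,\\
c(t)=\int_0^tf_0(0,\tau)\,d\tau,\qquad G(t)=\int_0^t\nabla f_0(0,\tau)\,d\tau .
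\end{gather*}
Then $\|f_0(\cdot,t)\|_{C^2(B_{1/2})}\le Cg(t)$. If $p\le2$, then $|f-f_0|\le C$ in $B_{1/2}$, because $J$ is $(p-1)$-H\"older continuous. If $p>2$, then \eqref{alg} and H\"older's inequality give $|f-f_0|\le Cg^{\frac{p-2}{p-1}}|u(x,t)-u(0,t)|$ there, and $\int_Sg^{\frac{p-2}{p-1}}dt\le C|S|^{\frac1{p-1}}$ for intervals $S$. Accordingly we set $e(r,\lambda)=r\lambda^{1-p}$ if $p\le2$, and $e(r,\lambda)=|I_r^\lambda|^{1/(p-1)}$ if $p>2$. The error terms are
\[
E(r,\lambda)=\frac1\lambda\int_{I_r^\lambda}g\,dt+e(r,\lambda),\qquad\hat E(r,\lambda)=\frac r\lambda\int_{I_r^\lambda}g\,dt+e(r,\lambda).
\]

In both cases, if $Q_r^\lambda\subset Q_{1/2}$ and $\osc_{B_r}u(\cdot,t)\le5\lambda r$ for $t\in I_r^\lambda$, then
\begin{align}
\frac1{\lambda r}\int_{I_r^\lambda}\|f-c'\|_{L^\infty(B_r)}dt+\frac1\lambda\sup_{I_r^\lambda}|G|&\le CE(r,\lambda),\label{far1}\\
\frac1{\lambda r}\int_{I_r^\lambda}\|f-c'-G'\cdot x\|_{L^\infty(B_r)}dt&\le C\hat E(r,\lambda).\label{far2}
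\end{align}

We now record how \eqref{split} rescales. Let $\xi(t)$ be absolutely continuous, let $(\xi,\delta)$ be admissible after rescaling time, and suppose that $W=u-c(t)-\lambda\xi(t)\cdot x$ has oscillation at most $\delta\lambda r$ in $Q_r^\lambda$. For a suitable constant $W_0$, the function
\[
w(x,t)=\frac{W(rx,\lambda^{2-p}r^2t)-W_0}{\delta\lambda r}
\]
satisfies $|w|\le1$ in $Q_1$. It solves \eqref{epssol} with $\tilde K=r^{N+p}K(rx,ry,\lambda^{2-p}r^2t)$, and
\begin{equation}\label{resc}
\begin{gathered}
\tilde K\le\Lambda r^\gamma|x-y|^{-N-sp},\qquad|F|\le Cr^\gamma/\delta,\\
\delta\|\psi\|_{L^1_tL^\infty_x}\le\mathcal H(r,\lambda)+\frac1{\lambda r}\int_{I_r^\lambda}\|f-c'-\lambda\xi'\cdot x\|_{L^\infty(B_r)}dt,
\end{gathered}
\end{equation}
where
\[
\mathcal H(r,\lambda):=r\lambda^{1-p}\sup_{B_{3r/4}\times I_r^\lambda}|h_r| .
\]
The field $F$ accounts for the term $J(\xi\cdot\nu)$ subtracted in the definition of $\mathfrak a$. Indeed, writing $\varphi(y+h)-\varphi(y)=\int_0^1\nabla\varphi(y+\tau h)\cdot h\,d\tau$, we get $\frac1{2\delta}\iint J(\xi\cdot\nu)D\varphi\,d\mathfrak m=\int F\cdot\nabla\varphi\,dx$ with
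\[
F(x,t)=\frac1{2\delta}\int_{|h|<1/8}\int_0^1J(\xi\cdot h)\,h\,\tilde K\big(x+(1-\tau)h,x-\tau h,t\big)\,d\tau dh .
\]
If $\xi=0$, then $F=0$. In Case B, $F$ does not depend on $x$, so we may replace it by $0$.

\subsection{The iteration}
Fix $\alpha\in(-1,\alpha_*)\setminus\{0\}$. The constants are chosen in the following order. Lemma \ref{flat} with $\bar\alpha=(1+\alpha)/2$ gives $\sigma,\eps_1,C_1$. Lemma \ref{alt} with
\[
\delta_*=(1-\sigma^{\bar\alpha})\eps_1/(6C_1)
\]
gives $\theta,\eps_2,C_0$. Finally, $\eta\in(0,\delta_*)$ is a small number depending only on $N,p,s,\Lambda,\alpha$. In this subsection $C$ is independent of $\eta$ and of the parameters $r_0>0$ and $\lambda_*\in[0,1]$ introduced next. Put
\[
r_j=\theta^jr_0,\qquad\lambda_j=\max\{4\theta^{\alpha j}/r_0,\ \lambda_*\},\qquad I_j=I_{r_j}^{\lambda_j}.
\]
We take $r_0$ so small that, for every centre,
\begin{equation}\label{r0}
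r_0+r_0^\gamma+\int_{I_0}g\,dt\le\eta .
\end{equation}
This is possible because $|I_0|=4^{2-p}r_0^p$. The ratio $\lambda_{j+1}/\lambda_j$ is an allowed value of $\mu$ in Lemma \ref{alt}, so the intervals $I_j$ decrease. Since $\alpha(p-1)<1$, the sequence $\lambda_j^{p-1}/r_j$ increases. In particular $e(r_j,\lambda_j)\le Cr_0$. Consider the statements
\begin{equation}\tag{$D_j$}
\osc_{B_{r_j}\times I_j}(u-c)\le\lambda_jr_j .
\end{equation}
As $\lambda_0r_0=4$ and $|c|\le C\eta$ on $I_0$, the statement $(D_0)$ is true.

\begin{lemma}[Degenerate regime]\label{deg}
Assume $(D_0),\dots,(D_j)$ and $E(r_j,\lambda_j)\le\eta$. Then either $(D_{j+1})$ holds, or $\alpha>0$ and there is $\xi_0\in\R^N$ such that $\lambda=|\xi_0|$ and $\rho_0=r_{j+1}$ satisfy
\begin{equation}\label{exit}
\begin{gathered}
\lambda_{j+1}/4\le\lambda\le C_0\lambda_j,\qquad I_{\rho_0}^\lambda\subset I_j,\qquad
\osc_{Q^\lambda_{\rho_0}}(u-c-\xi_0\cdot x)\le\delta_*\lambda\rho_0,\\
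\mathcal H(\rho_0,\lambda)+\lambda^{-1}\sup_{I_j}|G|\le C\eta .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We have $|h_{r_0}|\le Cr_0^{-sp}\le Cr_0^\gamma\lambda_0^{p-1}/r_0$. For $l\le j$, $(D_l)$ gives
\[
|h_{r_{l+1}}-h_{r_l}|\le C(\lambda_lr_l)^{p-1}r_l^{-sp}=Cr_l^\gamma\lambda_l^{p-1}/r_l\quad\text{in }B_{3r_l/4}\times I_l .
\]
Summing, and using that $\lambda_l^{p-1}/r_l$ increases, we obtain
\begin{equation}\label{mid}
|h_{r_j}|+|h_{r_{j+1}}|\le C\eta\lambda_j^{p-1}/r_j\quad\text{in }B_{3r_j/4}\times I_j .
\end{equation}
By \eqref{far1}, \eqref{resc} and \eqref{mid}, the rescaling of $u-c$ from $B_{r_j}\times I_j$ is a $C\eta$-solution of type $(0,1)$. If $C\eta\le\eps_2$, we apply Lemma \ref{alt} with $\mu=\lambda_{j+1}/\lambda_j$ and scale back. Case (i) is $(D_{j+1})$. Case (ii) gives the first line of \eqref{exit} with $\xi_0=\lambda_j\xi$. The second line follows from \eqref{mid} and \eqref{far1}, because $\lambda\simeq\lambda_j$.
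\end{proof}

If $(D_{j+1})$ fails, we say that the iteration \emph{exits at step $j$}.

\begin{lemma}[Nondegenerate regime]\label{nondeg}
Assume \eqref{exit}. Put $\rho_i=\sigma^i\rho_0$, $\hat E_i=\hat E(\rho_i,\lambda)$ and
\[
\delta_i=2\delta_*\sigma^{\bar\alpha i}+\frac1\eta\sum_{l=0}^i\sigma^{\bar\alpha(i-l)}\hat E_l .
\]
If $\sum_i\hat E_i\le\eta^2$, there is $\xi_\infty\in\R^N$ with $|\xi_\infty|\le2\lambda$ such that, for all $i\ge0$,
\begin{equation}\label{nd}
\osc_{Q_{\rho_i}^\lambda}\big(u-c-(\xi_\infty+G)\cdot x\big)\le C\lambda\rho_i\sum_{l\ge i}\delta_l .
\end{equation}
\end{lemma}

\begin{proof}
By construction,
\[
\delta_{i+1}\ge\sigma^{\bar\alpha}\delta_i,\qquad\hat E_i\le\eta\delta_i,\qquad C_1\sum_i\delta_i\le\eps_1/2 .
\]
We find by induction vectors $\xi_i$ with $|\xi_{i+1}-\xi_i|\le C_1\lambda\delta_i$ such that
\begin{equation}\label{ind}
\osc_{Q_{\rho_i}^\lambda}\big(u-c-(\xi_i+G)\cdot x\big)\le\delta_i\lambda\rho_i,\qquad\mathcal H(\rho_i,\lambda)\le\eps_1\delta_i/2 .
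\end{equation}
Then \eqref{nd} follows with $\xi_\infty=\lim\xi_i$. For $i=0$, \eqref{ind} follows from \eqref{exit} if $\eta$ is small.

Assume \eqref{ind} for some $i$, and put $\xi(t)=(\xi_i+G(t))/\lambda$. On $I_{\rho_i}^\lambda$ we have
\[
|\xi(t)-\xi_0/\lambda|\le\eps_1/2+C\eta\le\eps_1,
\]
and in particular $\osc_{B_{\rho_i}}u(\cdot,t)\le5\lambda\rho_i$. Rescale with $r=\rho_i$ and $\delta=\delta_i$. By \eqref{resc} and \eqref{far2}, $\|\psi\|_{L^1_tL^\infty_x}\le\eps_1/2+C\eta$. In Case A we have $\rho_i^\gamma\le\hat E_i\le\eta\delta_i$, so $|F|\le C\eta$. In Case B, $F=0$. For small $\eta$ we thus obtain an $\eps_1$-solution to which Lemma \ref{flat} applies. The vector $\xi_{i+1}=\xi_i+\lambda\delta_ib$ satisfies the first part of \eqref{ind} for $i+1$.

For the second part we claim that
\begin{equation}\label{ann}
\rho_i\lambda^{1-p}|h_{\rho_{i+1}}-h_{\rho_i}|\le C\eta\delta_i\quad\text{in }B_{3\rho_i/4}\times I_{\rho_i}^\lambda .
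\end{equation}
The difference is the integral of $J(u(x+h)-u(x))K$ over $\rho_{i+1}/8\le|h|<\rho_i/8$. In Case A, the left-hand side of \eqref{ann} is therefore at most $C\rho_i^\gamma\le C\eta\delta_i$. In Case B, the odd function $J(\lambda\xi\cdot h)K$ has integral zero over this annulus. Moreover $|u(x+h)-u(x)-\lambda\xi\cdot h|\le C\delta_i\lambda|h|$ there. So \eqref{a} gives
\[
|J(u(x+h)-u(x))-J(\lambda\xi\cdot h)|\le C\delta_i(\lambda|h|)^{p-1}\omega(h/|h|,t),
\]
and the left-hand side of \eqref{ann} is at most $C\rho_i^\gamma\delta_i\le C\eta\delta_i$. This proves the claim. Since $\sigma<\sigma^{\bar\alpha}$, for small $\eta$ we conclude that
\[
\mathcal H(\rho_{i+1},\lambda)\le\sigma\mathcal H(\rho_i,\lambda)+C\eta\delta_i\le(\sigma\eps_1/2+C\eta)\delta_i\le\eps_1\delta_{i+1}/2 .\qedhere
\]
\end{proof}

\subsection{Proofs of the regularity theorems}

\begin{proof}[\textbf{Proof of Theorem \ref{thmC}: continuity of $u$}]
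Use Case A with $q=1$, $\alpha=-\frac12$ and $\lambda_*=0$. Then $\lambda_lr_l=4\theta^{l/2}$. Given $j$, choose $r_0$ so small that \eqref{r0} holds and $\int_{I_0}g\,dt\le\eta\theta^{j/2}$ for every centre. Then $E(r_l,\lambda_l)\le\eta$ for $l\le j$, and Lemma \ref{deg} yields $(D_j)$. So $u$ has oscillation at most $4\theta^{j/2}$ on a cylinder of fixed size at every centre. As $j$ is arbitrary, $u$ has a continuous representative.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmH}}]
Take $\lambda_*=0$. Use Case A with $\alpha=\kappa-1\in(-1,0)$ for (i), Case A for (ii), and Case B for (iii). With $z=2+\alpha(2-p)$ we have
\[
\lambda_jr_j=4\theta^{(1+\alpha)j},\qquad|I_j|=4^{2-p}r_0^p\theta^{zj}.
\]
Also $\int_Sg\,dt\le C|S|^{1/q'}$ for intervals $S$.

In Case A, the condition $1+\alpha\le\kappa$ is equivalent to $z/q'\ge1+\alpha$. Hence
\[
E(r_j,\lambda_j)\le C|I_j|^{1/q'}/(\lambda_jr_j)\le Cr_0^{p/q'}.
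\]
If the iteration exits, then \eqref{exit} and \eqref{range} give
\[
\hat E_i\le Cr_0^{p/q'}\sigma^{(1-2/q)i}+r_0^\gamma\sigma^{\gamma i}\le C(r_0^{p/q'}+r_0^\gamma)\sigma^{\alpha i}.
\]

In Case B, the condition $\alpha\le2\kappa/p$ is equivalent to $z/q'\ge\alpha$. Hence
\[
E(r_j,\lambda_j)\le C|I_j|^{1/q'}/\lambda_j+Cr_0\le Cr_0 .
\]
If the iteration exits at step $j$, then $\hat E_i\le C\sigma^{\alpha i}E(r_j,\lambda_j)$, because $\alpha<\min\{1,1/(p-1)\}$.

We can therefore fix $r_0=r_0(N,p,s,\Lambda,q,\alpha)$ so that \eqref{r0} and the smallness hypotheses of Lemmas \ref{deg} and \ref{nondeg} always hold. From now on constants may depend on $r_0$ and $\eta$, so $\lambda_j\simeq r_j^\alpha$.

In (i) there is no exit. Thus $\osc_{B_{r_j}\times I_j}u\le Cr_j^\kappa$ for all $j$, and $|I_j|\simeq r_j^{\kappa q'}$. This proves (i).

In (ii) and (iii), put $\xi_\infty=0$ if there is no exit. If there is an exit at step $j$, then $|\xi_\infty|\le2\lambda\le Cr_j^\alpha$, and $\delta_i\le C\sigma^{\alpha i}$ because $\bar\alpha>\alpha$. The right-hand side of \eqref{nd} is then at most $C\rho_i^{1+\alpha}$. Together with the statements $(D_l)$ and $|u|\le1$, this yields in all cases
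\begin{equation}\label{exp}
|\xi_\infty|\le C,\qquad\osc_{B_\rho}\big(u(\cdot,0)-\xi_\infty\cdot x\big)\le C\rho^{1+\alpha}\quad(0<\rho\le1).
\end{equation}
Since the centre is arbitrary, $\|\nabla\hat u(\cdot,t)\|_{C^\alpha(B_1)}\le C$. By (i), used with a smaller $q$ if necessary, $\hat u$ is H\"older continuous in time. By interpolation so is $\nabla\hat u$. This proves (iii).

In (ii) we have $c=0$ and $G=0$. Each cylinder $Q_\rho^{\lambda'}$ occurring in $(D_l)$ or in \eqref{nd} has $\rho^\alpha/C\le\lambda'\le C$, so its length is at least $\rho^\beta/C$. Thus \eqref{exp} improves to
\[
|u(x,t)-u(0,0)-\nabla u(0,0)\cdot x|\le C\big(|x|+|t|^{1/\beta}\big)^{1+\alpha}\quad\text{in }Q_1 .
\]
Taking $x=0$ gives the estimate for $\hat u$ in time. Now take two centres $(x,t)$ and $(y,\tau)$ with $\tau\le t$ and $\rho:=|x-y|+|t-\tau|^{1/\beta}<\frac12$. Comparing their expansions on $B_\rho(y)\times\{\tau\}$ gives $|\nabla\hat u(x,t)-\nabla\hat u(y,\tau)|\le C\rho^\alpha$. For $\rho\ge\frac12$ the gradient bound suffices.
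\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmC}: continuity of $\nabla u$}]
Take $q=1$, $\alpha=\alpha_*/2$ and any $\lambda_*\in(0,1]$. For (i) use Case A. Let $g_0^*$ be the decreasing rearrangement of $g_0$. Since $g_0\in L^{2,1}$, for every centre
\[
\int_{-\tau}^0|t|^{-1/2}g\,dt\le\Theta(\tau):=\int_0^\tau t^{-1/2}g_0^*(t)\,dt,\qquad\lim_{\tau\to0}\Theta(\tau)=0 .
\]
Using $\lambda r=\lambda^{p/2}|I_r^\lambda|^{1/2}$ and summing geometric series, we get
\[
E(r_j,\lambda_j)\le\lambda_*^{-p/2}\Theta(|I_0|),\qquad
\sum_{l\ge i}\hat E_l\le C\lambda_*^{-p/2}\Theta(\sigma^{2i}|I_0|)+Cr_0^\gamma\sigma^{\gamma i}.
\]
For (ii) use Case B, where
\[
E(r_j,\lambda_j)\le\lambda_*^{-1}\int_{I_0}g\,dt+Cr_0,\qquad\hat E_i\le C\sigma^{\alpha i}E(r_j,\lambda_j).
\]
In both cases we can choose $r_0$, depending on $\lambda_*$ but not on the centre, so that Lemmas \ref{deg} and \ref{nondeg} always apply. Moreover
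\[
\sum_{l\ge i}\delta_l\le C\sigma^{\bar\alpha i/2}+\frac C\eta\sum_{l\ge i/2}\hat E_l\to0\quad\text{as }i\to\infty,
\]
uniformly in the centre. Choose $i_*$ with $\lambda_0\sum_{l\ge i_*}\delta_l\le\lambda_*$ for all centres. Let $j_*$ be the first index with $\lambda_{j_*}=\lambda_*$, and set $\rho_*=\sigma^{i_*}r_{j_*}$.

We claim that for every centre there is $\xi\in\R^N$ with
\begin{equation}\label{diff}
\osc_{B_\rho}\big(u(\cdot,0)-\xi\cdot x\big)\le C\lambda_*\rho\qquad(0<\rho\le\rho_*),
\end{equation}
where $C$ is independent of $\lambda_*$. If the iteration exits at a step $j<j_*$, take $\xi=\xi_\infty$ and use \eqref{nd} for $i\ge i_*$, together with $\lambda\le C_0\lambda_0$. Otherwise take $\xi=0$. Use $(D_l)$ for $l\ge j_*$ up to the exit, if there is one. After the exit use \eqref{nd}, where now $\lambda\le C_0\lambda_*$. This proves the claim.

By \eqref{diff}, the vectors belonging to two values $\lambda_*$ and $\lambda_*'$ differ by at most $C(\lambda_*+\lambda_*')$. They therefore converge as $\lambda_*\to0$. So $\hat u$ is differentiable in $x$ at every centre, with a remainder that is $o(\rho)$ uniformly. Thus $\nabla\hat u$ is a uniform limit of continuous difference quotients, and is continuous.
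\end{proof}

\section{Counterexamples}\label{sec7}

The examples rest on the fact that a measurable kernel can turn the tail into any source term of comparable size. After a translation in time we work in $B_\varrho\times S$, where $\varrho\in(0,1)$ is small and $S$ is a short open interval about $t_0=0$.

\begin{lemma}\label{real}
Let $k$ be a symmetric kernel that is comparable to $|x-y|^{-N-sp}$ for $|x-y|<\varrho$ and vanishes otherwise. Let $u\in L^p(S;W^{1,p}(B_{2\varrho}))$ be bounded and continuous. Suppose that
\[
\partial_tu-\Delta_pu+\mathcal L^ku=h\quad\text{weakly in }B_\varrho\times S,
\]
where $\mathcal L^k$ has kernel $k$ and $|h|\le g(t)$ with $g\in L^1(S)$. Then $u$ extends to a weak solution of \eqref{eq} in $B_\varrho\times S$, with $K\simeq|x-y|^{-N-sp}$ everywhere and $\mathcal T_u\le C(1+g)$.
\end{lemma}

\begin{proof}
Take disjoint unit balls $D_\pm$ outside $B_3$. Set $u=\pm H(t)$ on $D_\pm$, where $H^{p-1}=C_2(1+g)$, and set $u=0$ on the rest of $\R^N\setminus B_{2\varrho}$.

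Put $K=k$ for $|x-y|<\varrho$. Put $K=1$ on $B_\varrho\times D_-$ and $K=k_+(x,t)$ on $B_\varrho\times D_+$, extended symmetrically. Put $K=|x-y|^{-N-sp}$ elsewhere. The points $y\notin D_\pm$ with $|x-y|\ge\varrho$ contribute to $\mathcal Lu$ a bounded function $h_1$, independent of $C_2$. So \eqref{eq} holds if
\[
k_+=\frac{(H+u)^{p-1}+(h+h_1)/|B_1|}{(H-u)^{p-1}} .
\]
For large $C_2$ this function takes values in $[\frac12,2]$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmS}}]
All examples have the form $u=U(x_1,t)$. We write $x$ for the first argument of $U$.

In the first four examples, $k=|x-y|^{-N-sp}\mathbf 1_{\{|x-y|<\varrho\}}$. The function $U$ is continuous with $U_x\in L^p$. For $t\neq0$ it is $C^1$, and $J(U_x)$ is Lipschitz in $x$. By the mean value theorem,
\[
|J(U(x)-U(x+h))+J(U(x)-U(x-h))|\le2[J(U_x)]_{C^{0,b}}|h|^{p-1+b}.
\]
Hence $|\mathcal L^ku|\le C[J(U_x)]_{C^{0,b}}$ whenever $0<b\le1$ and $b>1-\gamma$. To apply Lemma \ref{real}, it thus suffices to check for one such $b$ and all $t\ne0$ that
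\begin{equation}\label{crit}
\|U_t-(J(U_x))_x\|_{L^\infty(-2\varrho,2\varrho)}+[J(U_x)]_{C^{0,b}(-2\varrho,2\varrho)}\le Cg(t).
\end{equation}

\textbf{Example 1: the exponent $\kappa$.} Let $q<\infty$ and $-1<\alpha<\min\{1,1/(p-1)\}$. Put
\[
z=2+\alpha(2-p),\qquad\rho=(x^2+|t|^{2/z})^{1/2},\qquad U=x\rho^\alpha .
\]
Then $U_x=\rho^\alpha(1+\alpha x^2/\rho^2)\simeq\rho^\alpha$. This lies in $L^p$ because $\alpha p+z=2+2\alpha>0$. Moreover
\[
|U_t|\le C\rho^{\alpha-1}|t|^{2/z-1},\qquad|(J(U_x))_x|\le C\rho^{\alpha(p-1)-1}.
\]
So \eqref{crit} holds with $b=1$ and $g=|t|^{(1+\alpha)/z-1}$. This function is in $L^q$ exactly when $1+\alpha>\kappa$, while $U(x,0)=x|x|^\alpha$. Taking $\alpha$ slightly larger than $\kappa-1$ proves (i). It also proves (ii) when $q<\infty$ and $a>\kappa-1$.

\textbf{Example 2: the exponent $1-2/q$.} Let $0<\alpha<1$, $\rho=(x^2+|t|)^{1/2}$ and $U=x(1+\rho^\alpha)$. Then $U_x\simeq1$ and $|U_t|+|U_{xx}|\le C\rho^{\alpha-1}$. So \eqref{crit} holds with $g=|t|^{(\alpha-1)/2}$, which is in $L^q$ if $\alpha>1-2/q$. This proves (ii) when $a>1-2/q$.

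\textbf{Example 3: the Lorentz condition.} With the same $\rho$, let
\[
U=x\big(3+\sin\log\log(1/\rho)\big).
\]
Then $1\le U_x\le5$ and $|U_t|+|U_{xx}|\le C/(\rho\log(1/\rho))$. So \eqref{crit} holds with $g=|t|^{-1/2}/\log(1/|t|)$, which is in $L^{2,r}$ for all $r>1$. The quotient $U(x,0)/x$ has no limit as $x\to0$. This proves (iii).

\textbf{Example 4: the endpoint $1/(p-1)$.} Let $p\ge2$. Put
\[
\rho=(x^2+|t|^{2/p'})^{1/2},\qquad\ell=\log\log(1/\rho),\qquad U=t\ell+\ell^{\frac1{p-1}}|x|^{p'}/p' .
\]
We have $\ell_x=-x\rho^{-2}e^{-\ell}$, $|\ell_t|\le C\rho^{-p'}e^{-\ell}$ and $|t|\le\rho^{p'}$. Hence $U_t=\ell+O(1)$ and $U_x=|x|^{p'-2}x\,W$, where
\[
W=\ell^{\frac1{p-1}}-e^{-\ell}\rho^{-2}\Big(t|x|^{2-p'}+\tfrac1p\ell^{\frac{2-p}{p-1}}x^2\Big).
\]
Both $W-\ell^{1/(p-1)}$ and $xW_x$ are $O(e^{-\ell})$. Therefore
\[
(J(U_x))_x=(xW^{p-1})_x=\ell+O(1).
\]
Since $\ell\le\log\log(1/|x|)$, \eqref{crit} holds with $g=1$ and any $b<1$. On the other hand $U_x(x,0)/x^{1/(p-1)}\to\infty$ as $x\downarrow0$. This proves (iv). It also proves (ii) when $q=\infty$ and $a>\kappa-1=1/(p-1)$.

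\textbf{Example 5: the exponent $\gamma$.} Let $\gamma<1$. For $x\in\R^N$ define
\[
P(x_1)=\int_{\{|x-y|<\varrho,\ x_1y_1<0\}}\frac{J(x_1-y_1)}{|x-y|^{N+sp}}\,dy .
\]
The function $P$ is odd, nonnegative for $x_1>0$, and zero for $|x_1|\ge\varrho$. By scaling, $x_1^{1-\gamma}P(x_1)$ has a finite positive limit as $x_1\downarrow0$. Define $U$, independent of $t$, by $U(0)=0$ and
\[
J(U'(x_1))=1+\int_0^{x_1}P(\tau)\,d\tau .
\]
Then $U'\simeq1$, so the symmetric kernel
\[
k(x,y)=\frac{J(x_1-y_1)}{J(U(x_1)-U(y_1))}\cdot\frac{1+\mathbf 1_{\{x_1y_1<0\}}}{|x-y|^{N+sp}}\,\mathbf 1_{\{|x-y|<\varrho\}}
\]
is allowed in Lemma \ref{real}. In $\mathcal L^ku$, the part coming from the summand $1$ vanishes by oddness. Hence $\mathcal L^ku=P=\Delta_pu$ weakly, and the lemma applies with $h=0$. Since $U'(x_1)-1\simeq|x_1|^\gamma$ near $0$, this proves (ii) when $a>\gamma$. All cases of the theorem are now covered.
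\end{proof}

\end{document}
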